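\documentclass[journal,12pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{bbm}
\usepackage{enumitem}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of the Database Matching Capacity Under Noisy Synchronization Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An anonymized database can often be linked, row by row, to a second database about the same users. Bakirtas and Erkip found the largest growth rate at which this is possible when the columns of the second database are randomly deleted or replicated and its entries are noisy. Their proof reconstructs the repetition pattern with two detection algorithms, one of which needs seeds, that is, rows matched in advance. This paper gives a short proof of their theorem that uses neither algorithm. The matching scheme selects the pattern and the row permutation under which the most row pairs pass a likelihood ratio test, and a single exponential moment bound controls the false matches under all patterns at once. Since the scheme uses no seeds, the capacity formula holds for every seed size, which confirms a conjecture of the same authors. The argument also covers shuffled columns and, for i.i.d.\ entries, unknown distributions.
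\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{R}{emoving} the names from a collection of personal records does not make it private. The remaining attributes can be compared with other data about the same people, and such comparisons have identified individuals in medical records~\cite{sweeney} and in movie ratings~\cite{narayanan}. A publisher may add noise as a further safeguard, and then needs to know when matching is still possible.

Several lines of work address this question. In~\cite{cullina}, Cullina \emph{et al.} gave conditions for recovering the entire correspondence between two correlated databases. Gaussian attributes were treated by Dai \emph{et al.}~\cite{dai} and by Kunisky and Niles-Weed~\cite{kunisky}. In~\cite{shirani}, Shirani \emph{et al.} allowed a vanishing fraction of mismatched rows and showed that, with $n$ columns and about $2^{nR}$ rows, the threshold for $R$ is the mutual information rate between matching rows.

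Bakirtas and Erkip added synchronization errors to this model~\cite{BE21,BE22,BE24}. Each column is deleted, kept or replicated according to a hidden pattern common to all rows, and noise is applied afterwards. Their main theorem~\cite[Theorem~1]{BE24} concerns Markov rows. It says that, given $\Omega(\log n)$ correctly matched row pairs, called \emph{seeds}, the matching capacity is the same as if the pattern were known. The proof finds the replicas from Hamming distances between adjacent columns. It then shows that some relabeling of the alphabet makes Hamming distances on the seeds reveal the deletions, and finally matches the rows by joint typicality. Both detection steps rely on the particular form of the Markov transition matrix. The earlier version~\cite{BE22} for i.i.d.\ entries and the later version~\cite{BE25} for unknown distributions follow the same three steps. For noisy databases with i.i.d.\ entries and no seeds, \cite[Theorem~5]{BE24} gives upper and lower bounds that differ by at most the binary entropy of the deletion probability, and the upper bound is conjectured to be tight~\cite[Section~V-B]{BE24}.

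In this paper, we prove the main theorem of~\cite{BE24} without detecting the pattern. There are $2^{O(n)}$ patterns, so a union bound over them costs $O(n)$ bits. Paying this for every row would lower the rate. We pay it once for the whole database, where it is negligible against the exponential number of rows. More precisely, we show that no pattern, right or wrong, makes more than a vanishing fraction of the rows pass a likelihood ratio test with a wrong partner. The true pattern makes almost all rows pass with the right partner. The pattern and permutation with the most passing pairs must therefore match almost all rows correctly. The seeds are never used, so the conjecture follows as well. We know of no earlier proof of the conjecture, or of a proof of the theorem that avoids the detection steps.

The ingredients have precedents. The threshold test is Shannon's~\cite{shannon}, and was applied to databases in~\cite{dai}. Joint maximization over a permutation and a transformation shared by all rows appears in Procrustes matching~\cite{grave}. In~\cite{wang}, Wang \emph{et al.} analyzed it for Gaussian point clouds by a union bound over a net of orthogonal matrices and over permutations, and this is the closest method to ours. A search over all deletion patterns was run on the seeds in~\cite{BE22}, and it was suggested in~\cite{BE21} that matching at the level of the whole database might raise the rate. Bounding a maximum by exponential moments is standard~\cite[Section~2.5]{BLM}. Our converse is the Fano argument of~\cite{shirani,BE24}. What we add is the bound of Lemma~\ref{lem:matching}, which replaces both detection algorithms and their analyses.

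\subsection{Paper Organization}
Section~\ref{sec:problem} describes the model and collects the classical facts we need. Section~\ref{sec:capacity} states and proves the capacity theorem. Section~\ref{sec:extensions} gives two further applications of the argument, and Section~\ref{sec:conclusion} concludes.

\subsection{Notations}
\begin{itemize}
\item We write $[m]=\{1,\dots,m\}$ and $U^n=(U_1,\dots,U_n)$.
\item The $i$\textsuperscript{th} row of a matrix $\bX$ is $\bX_i$, and the length of a string $y$ is $|y|$.
\item All logarithms, entropies and mutual informations are in base $2$.
\end{itemize}

\section{Problem Formulation \& Preliminaries}
\label{sec:problem}

\subsection{Problem Formulation}
The model is the identical repetition model of~\cite{BE24}.

\begin{defn}{\textbf{(Unlabeled Markov Database)}}
Let $\mathfrak{X}$ be a finite alphabet, let $(u_a)_{a\in\mathfrak{X}}$ be a probability distribution with all $u_a>0$, and let $\gamma\in[0,1)$. Let $X_1,X_2,\dots$ be the stationary Markov chain with transition probabilities
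\begin{align}
P_{a,b}=\gamma\,\mathbbm{1}_{[a=b]}+(1-\gamma)u_b .
\end{align}
The \emph{unlabeled database} $\bX$ has $m=m_n$ independent rows, each distributed as $X^n$.
\end{defn}

\begin{defn}{\textbf{(Labeled Repeated Database)}}
Let $\cS=\{0,\dots,s_{\max}\}^n$, and let $p_{Y|X}$ be a channel from $\mathfrak{X}$ to $\mathfrak{X}$. For $s\in\cS$, let $W_s$ be the channel that replaces the $j$\textsuperscript{th} input symbol by $s_j$ copies and sends each copy independently through $p_{Y|X}$. Thus
\begin{align}
W_s(y|x)=\prod_{j=1}^n\prod_{t=1}^{s_j}p_{Y|X}(y_{s_1+\dots+s_{j-1}+t}\,|\,x_j)
\end{align}
if $|y|=s_1+\dots+s_n$, and $W_s(y|x)=0$ otherwise. The \emph{repetition pattern} $S^n\in\cS$ has i.i.d.\ entries with distribution $p_S$, and the \emph{labeling function} $\sigma$ is a uniform permutation of $[m]$. The variables $\bX$, $S^n$ and $\sigma$ are independent. Given these, the rows of the \emph{labeled repeated database} $\bY$ are independent, with $\bY_{\sigma(i)}\sim W_{S^n}(\cdot|\bX_i)$.
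\end{defn}

We write $(X^n,Y^{K_n})$, with $K_n=S_1+\dots+S_n$, for a generic pair of matching rows. That is, $(X^n,Y^{K_n},S^n)$ is distributed as $(\bX_i,\bY_{\sigma(i)},S^n)$. The output distribution of $W_s$ is
\begin{align}
Q_s(y)\triangleq\E\big[W_s(y|X^n)\big].\label{eq:Q}
\end{align}

\begin{defn}{\textbf{(Seeds)}}
The \emph{seeds} $\bG$ are $\Lambda_n\ge0$ further pairs of matching rows, generated with the same pattern $S^n$ and revealed together with their correspondence. Given $S^n$, they are independent of $(\bX,\bY,\sigma)$.
\end{defn}

\begin{defn}{\textbf{(Matching Capacity)}}
A \emph{matching scheme} computes an estimate $\hat\sigma$ from $(\bX,\bY,\bG)$. Its error probability is
\begin{align}
P_e\triangleq\frac1m\sum_{i=1}^m\Pr\big(\hat\sigma(i)\ne\sigma(i)\big).
\end{align}
A \emph{growth rate} $R=\lim_{n\to\infty}\frac1n\log m_n>0$ is \emph{achievable} if some sequence of schemes has $P_e\to0$. The \emph{matching capacity} $C$ is the supremum of the achievable rates, or $0$ if there are none.
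\end{defn}

\subsection{Preliminaries}
We use two textbook results.
\begin{itemize}
\item \emph{Fano's inequality}~\cite[Theorem~2.10.1]{cover}: If $U$ takes values in $[m]$ and $\hat U$ is any estimate of it, then $H(U|\hat U)\le1+\Pr(\hat U\ne U)\log m$.
\item \emph{The Shannon--McMillan--Breiman theorem}~\cite[Theorems~4.2.1 and~16.8.1]{cover}: If $U_1,U_2,\dots$ is stationary and ergodic on a finite alphabet, then $h(U)\triangleq\lim_n\frac1nH(U^n)$ exists, and $-\frac1n\log p_{U^n}(U^n)\to h(U)$ almost surely.
\end{itemize}
The second gives the usual equipartition property for one pair of matching rows.

\begin{prop}{\textbf{(Likelihood Ratio of Matching Rows)}}\label{prop:aep}
The limit $\bar I\triangleq\lim_n\frac1nI(X^n;Y^{K_n},S^n)$ exists, and
\begin{align}
\frac1n\log\frac{W_{S^n}(Y^{K_n}|X^n)}{Q_{S^n}(Y^{K_n})}\to\bar I\quad\text{in probability.}
\end{align}
\end{prop}

\begin{proof}
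Let $Z_j$ be the string formed by the $S_j$ noisy copies of $X_j$. It lies in the finite set $\mathcal{Z}$ of strings of length at most $s_{\max}$. The variables $Z^n$ and $(Y^{K_n},S^n)$ determine each other, and $S^n$ is independent of $X^n$, so
\begin{align}
\frac{W_{S^n}(Y^{K_n}|X^n)}{Q_{S^n}(Y^{K_n})}=\frac{p_{X^n,Z^n}(X^n,Z^n)}{p_{X^n}(X^n)\,p_{Z^n}(Z^n)} .
\end{align}
The $Z_j$ are obtained from the $X_j$ through a memoryless channel, and all $P_{a,b}$ are positive. Hence $(X_j,Z_j)$ is a stationary Markov chain with positive transition probabilities on its support. It is therefore ergodic, and so are its two coordinate processes. Applying the Shannon--McMillan--Breiman theorem to these three processes proves both claims, with $\bar I=h(X)+h(Z)-h(X,Z)$.
\end{proof}

\section{Matching Capacity For Identical Repetition}
\label{sec:capacity}

The following theorem is \cite[Theorem~1]{BE24} with the hypothesis $\Lambda_n=\Omega(\log\log m_n)$ removed.

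\begin{thm}{\textbf{(Matching Capacity for Any Seed Size)}}\label{thm:main}
For all $u$, $\gamma$, $p_S$ and $p_{Y|X}$ as above, and for every seed size $\Lambda_n\ge0$,
\begin{align}
C=\lim_{n\to\infty}\frac{I(X^n;Y^{K_n},S^n)}{n}.
\end{align}
\end{thm}

When $\gamma=0$, the pairs $(X_j,Z_j)$ are i.i.d.\ and the limit equals $I(X_1;Z_1)$. Taking $\Lambda_n=0$ then gives the statement conjectured in~\cite[Section~V-B]{BE24}.

\begin{cor}{\textbf{(Seedless Capacity with I.I.D.\ Entries)}}
If $\gamma=0$ and there are no seeds, then $C=I(X;Y^S,S)$, where $X\sim u$ and $S\sim p_S$ are independent and $Y^S$ consists of $S$ noisy copies of $X$.
\end{cor}

Section~\ref{subsec:scheme} describes the scheme and bounds its error probability. Sections~\ref{subsec:achievability} and~\ref{subsec:converse} prove the two halves of Theorem~\ref{thm:main}.

\subsection{Row Matching Scheme}
\label{subsec:scheme}
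Suppose that for each pattern $s\in\cS$ we have a \emph{test} $T_s$, which is a set of row pairs $(x,y)$ regarded as plausible matches under $s$. The scheme has two steps.
\begin{enumerate}[label=\textbf{\arabic*)},leftmargin=2\parindent]
\item For each $s\in\cS$ and each permutation $\tau$ of $[m]$, count the pairs that pass:
\begin{align}
N(s,\tau)\triangleq\big|\{i\in[m]:(\bX_i,\bY_{\tau(i)})\in T_s\}\big| .
\end{align}
\item Choose $(\hat s,\hat\sigma)$ maximizing $N$, breaking ties by any fixed rule, and output $\hat\sigma$.
\end{enumerate}

\begin{lem}{\textbf{(Matching Under an Unknown Pattern)}}\label{lem:matching}
Suppose that
\begin{align}
\Pr\big((X^n,y)\in T_s\big)\le\beta\quad\text{for every $s\in\cS$ and every fixed string $y$.}\label{eq:beta}
\end{align}
Then the scheme above satisfies
\begin{align}
P_e\le\Pr\big((X^n,Y^{K_n})\notin T_{S^n}\big)+2\log(1+m\beta)+\frac{2\log|\cS|}{m}.\label{eq:oneshot}
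\end{align}
\end{lem}

\begin{proof}
A wrong partner of row $i$ belongs to an earlier row or to a later one, and we count the two cases separately. Let $A_i(s)$ be the indicator that $(\bX_i,\bY_{\sigma(k)})\in T_s$ for some $k<i$, and let $A(s)=\sum_iA_i(s)$. Define $B(s)$ in the same way with $k>i$. Each row counted in $N(\hat s,\hat\sigma)$ is matched correctly, or is counted in $A(\hat s)$ or $B(\hat s)$. By the choice of $(\hat s,\hat\sigma)$,
\begin{align}
N(S^n,\sigma)\le N(\hat s,\hat\sigma)\le\big|\{i:\hat\sigma(i)=\sigma(i)\}\big|+\max_sA(s)+\max_sB(s).\label{eq:count}
\end{align}

Fix $s$, and let $\mathcal{F}_i$ be the information in $S^n$, $\sigma$ and the pairs $(\bX_k,\bY_{\sigma(k)})$ with $k<i$. The row $\bX_i$ is independent of $\mathcal{F}_i$. Hence~\eqref{eq:beta} and the union bound over $k<i$ give
\begin{align}
\E\big[2^{A_i(s)}\,\big|\,\mathcal{F}_i\big]=1+\Pr\big(A_i(s)=1\,\big|\,\mathcal{F}_i\big)\le1+m\beta .
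\end{align}
Since $\mathcal{F}_i$ determines $A_1(s),\dots,A_{i-1}(s)$, applying this for $i=m,\dots,1$ gives $\E[2^{A(s)}]\le(1+m\beta)^m$. By Jensen's inequality,
\begin{align}
\E\big[\max_sA(s)\big]\le\log\sum_{s\in\cS}\E\big[2^{A(s)}\big]\le\log|\cS|+m\log(1+m\beta).
\end{align}
Reversing the order of the rows gives the same bound for $B$. Finally, the left side of~\eqref{eq:count} has mean $m\Pr((X^n,Y^{K_n})\in T_{S^n})$, and the first term on its right side has mean $m(1-P_e)$. Taking expectations in~\eqref{eq:count} and dividing by $m$ yields~\eqref{eq:oneshot}.
\end{proof}

\subsection{Achievability}
\label{subsec:achievability}

\begin{proof}[Proof of Achievability of Theorem~\ref{thm:main}]
Let $0<R<\bar I$, choose $r\in(R,\bar I)$, and take
\begin{align}
T_s=\big\{(x,y):W_s(y|x)>2^{nr}Q_s(y)\big\}.
\end{align}
By~\eqref{eq:Q} and Markov's inequality, \eqref{eq:beta} holds with $\beta=2^{-nr}$. (If $Q_s(y)=0$, then $W_s(y|X^n)=0$ almost surely and the probability in~\eqref{eq:beta} is zero.) All three terms in~\eqref{eq:oneshot} now tend to zero:
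\begin{itemize}
\item the first by Proposition~\ref{prop:aep}, because $r<\bar I$;
\item the second because $m\beta=2^{n(R-r+o(1))}$;
\item the third because $\log|\cS|=n\log(s_{\max}+1)$, while $m$ is exponential in $n$.
\end{itemize}
Thus $R$ is achievable without seeds, and hence with any number of them.
\end{proof}

For a fixed $s$, maximizing $N(s,\tau)$ is a bipartite matching problem, and there are $m^{O(1)}$ patterns when $R>0$ is fixed. The scheme therefore runs in time polynomial in $m$. It is slower than the $O(m^2n)$ seeded scheme of~\cite{BE24}, and we make no claim that $\hat s=S^n$. Neither point affects the capacity.

\subsection{Converse}
\label{subsec:converse}
As in~\cite{BE24}, we reveal the pattern and apply the argument of~\cite{shirani}.

\begin{proof}[Proof of Converse of Theorem~\ref{thm:main}]
Consider any scheme and any seed size. Given $S^n$, the seeds are independent of $(\bX,\bY,\sigma)$. Applying Fano's inequality to each row, we get
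\begin{align}
H(\sigma|\bX,\bY,S^n)=H(\sigma|\bX,\bY,S^n,\bG)\le\sum_{i=1}^mH\big(\sigma(i)\,\big|\,\hat\sigma(i)\big)\le m+mP_e\log m .
\end{align}
Given $S^n$, each row of $\bY$ has distribution $Q_{S^n}$, and given $(\bX,S^n,\sigma)$ the rows are independent. Therefore
\begin{align}
I(\sigma;\bY|\bX,S^n)&=H(\bY|\bX,S^n)-H(\bY|\bX,S^n,\sigma)\notag\\
&\le mH(Y^{K_n}|S^n)-mH(Y^{K_n}|X^n,S^n)=mI(X^n;Y^{K_n},S^n),
\end{align}
where the last step uses the independence of $X^n$ and $S^n$. The left sides of these two displays add up to $H(\sigma|\bX,S^n)=\log m!\ge m\log(m/e)$. Hence
\begin{align}
(1-P_e)\log m\le I(X^n;Y^{K_n},S^n)+\log(2e).
\end{align}
If $P_e\to0$, dividing by $n$ and letting $n\to\infty$ gives $R\le\bar I$.
\end{proof}

\section{Extensions}
\label{sec:extensions}
The proof of Theorem~\ref{thm:main} is complete. We now apply Lemma~\ref{lem:matching} with other tests and with a larger set of patterns.

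\subsection{What If the Distributions Are Unknown?}
For i.i.d.\ entries, \cite[Theorem~1]{BE25} shows that $\omega(\log n)$ seeds suffice to reach capacity without knowledge of the distributions. The seeds can be dropped here too, by testing the empirical mutual information as in universal decoding~\cite{CK}.

\begin{thm}{\textbf{(Seedless Distribution-Agnostic Matching)}}
Let $\gamma=0$. There is a seedless scheme, depending only on $\mathfrak{X}$ and $s_{\max}$, for which $P_e\to0$ whenever $0<R<I(X;Y^S,S)$.
\end{thm}

\begin{proof}
Let $r_n=\frac1n\log m+n^{-1/2}$. If $|y|=s_1+\dots+s_n$, cut $y$ into consecutive pieces of lengths $s_1,\dots,s_n$ to obtain $z\in\mathcal{Z}^n$. Put $(x,y)$ in $T_s$ when $y$ has this length and $\hat I(x;z)>r_n$, where a hat denotes a quantity computed from the joint type of $(x,z)$.

Fix $z$. By the standard bounds on types~\cite[Chapter~2]{CK}, there are at most $(n+1)^{|\mathfrak{X}||\mathcal{Z}|}$ joint types, at most $2^{n\hat H(x|z)}$ rows $x$ have a given joint type with $z$, and each such row has probability at most $2^{-n\hat H(x)}$. So~\eqref{eq:beta} holds with $\beta=(n+1)^{|\mathfrak{X}||\mathcal{Z}|}2^{-nr_n}$, and
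\begin{align}
m\beta=(n+1)^{|\mathfrak{X}||\mathcal{Z}|}\,2^{-\sqrt n}\to0 .
\end{align}
By the law of large numbers, $\hat I(X^n;Z^n)\to I(X_1;Z_1)=I(X;Y^S,S)$ in probability, while $r_n\to R$. All three terms in~\eqref{eq:oneshot} therefore vanish.
\end{proof}

\subsection{What If the Columns Are Shuffled?}
Suppose that the columns of $\bY$, and those of the noisy seed rows, are also reordered by one unknown permutation. Let this permutation be independent of all other variables given $S^n$, and regard it as part of the pattern. The proof of Lemma~\ref{lem:matching} does not use the form of $W_s$ or the distribution of the pattern, so it applies to the enlarged set $\cS$, for which $\log|\cS|=O(n\log n)=o(m)$. A known reordering changes neither the likelihood ratio in Proposition~\ref{prop:aep} nor the mutual information in the converse. Both halves of the proof go through, and the capacity is still $\bar I$.

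\section{Conclusion}
\label{sec:conclusion}
We have derived the matching capacity under identical repetition from one counting inequality and one exponential moment bound, together with the classical equipartition and Fano arguments. The proof shows that a pattern shared by all rows costs nothing in rate as long as it can be described in $o(m)$ bits, and that seeds do not change the capacity. It does not apply to the independent repetition model of~\cite{BE24}, where describing the patterns takes on the order of $mn$ bits. It also leaves open whether a seedless scheme can reach capacity in the noisy model in time $O(m^2n)$.

\end{document}
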